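\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=2cm]{geometry}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}

\title{\bf\Large Induced cycles of length at least 100 in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $c_k(G)$ be its number of induced cycles of length $k$.
Extending the pentagon problem of Erd\H os, Grzesik and Kielak conjectured that
$c_k(G)\le(n/k)^k$ for every $k\ge5$ and every triangle-free graph $G$ on $n$
vertices. This was recently proved for sufficiently large $k$. We prove it for
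all $k\ge100$ and all $n$, with equality only for the balanced blow-up of
$C_k$. The proof is a short entropy argument in which one vertex of a random
induced cycle is resampled. It needs no stability step and no computer. As a
consequence, we obtain the semi-inducibility of every red even cycle of length
at least $100$ whose odd chords are blue.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Pippenger and Golumbic~\cite{PG} began the study of inducibility in 1975, and
their conjecture on cycles has guided the subject since. Write $c_k(G)$ for the
number of vertex sets of $G$ that induce a cycle of length $k$. The conjecture
says that, for $k\ge5$, every $n$-vertex graph has
$c_k(G)\le(1+o(1))n^k/(k^k-k)$. The bound $2e(n/k)^k$ from~\cite{PG} was
improved by Hefetz and Tyomkyn~\cite{HT}, and then to $2(n/k)^k$ by Kr\'al',
Norin and Volec~\cite{KNV}. Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP}
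settled the case $k=5$ with flag algebras.

The triangle-free version goes back to Erd\H os~\cite{Erdos}, who conjectured
that a triangle-free graph has at most $(n/5)^5$ pentagons. Grzesik~\cite{Grzesik}
and Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR} proved this,
again with flag algebras. Grzesik and Kielak~\cite{GK} proved the bound $(n/k)^k$
for odd $k\ge7$ when all shorter odd cycles are excluded. They
conjectured~\cite[Conjecture~1]{GK} that, for induced cycles of either parity,
it is enough to exclude triangles.

The closest earlier work is the recent preprint~\cite{LongCycles}, which proves
both conjectures for all sufficiently large $k$ and describes the cases of
equality; see also~\cite{LongPaths}. The only explicit threshold known to us is
the bound $k_0<10^6$ reported in~\cite{LongPaths} for the Pippenger--Golumbic
conjecture. In this paper we reduce the Grzesik--Kielak conjecture to lengths
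below $100$. The \emph{balanced blow-up} of $C_k$ consists of $k$ independent
sets of equal size, arranged cyclically, with two vertices adjacent exactly when
their sets are consecutive.

\begin{theorem}\label{thm:main}
Let $k\ge100$, and let $G$ be a triangle-free graph on $n\ge1$ vertices. Then
\[
 c_k(G)\le\left(\frac nk\right)^k.
\]
Moreover, equality holds if and only if $k$ divides $n$ and $G$ is the balanced
blow-up of $C_k$.
\end{theorem}

Theorem~\ref{thm:main} also solves a family of semi-inducibility problems, in
which the host graph is unrestricted. Let $H$ be a graph with red and blue
edges. Let $N(H,G)$ count the injections $V(H)\to V(G)$ that send red edges to
edges and blue edges to non-edges, and put
\[
 I(H)\coloneqq\lim_{n\to\infty}\ \max_{|V(G)|=n}\frac{N(H,G)}{n^{|V(H)|}}.
\]
This problem is due to Basit, Granet, Horsley, K\"undgen and
Staden~\cite{Basit}. Exact values are known, among other cases, for several
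alternating cycles~\cite{Basit,ChenNoel} and for the non-complete patterns on
four vertices, where Deng~\cite{Deng} finished the classification of Bodn\'ar
and Pikhurko~\cite{BP}. Let $Q_\ell$ have vertex set $\Z_{2\ell}$. A pair $ij$
is red if $i-j=\pm1$, blue if $i-j$ is any other odd residue, and uncolored if
$i-j$ is even.

\begin{corollary}\label{cor:semi}
For every $\ell\ge50$ we have $I(Q_\ell)=2\ell^{1-2\ell}$. This value is attained
by taking $\ell$ nearly equal sets $V_1,\dots,V_\ell$, joining $V_i$ completely
to $V_{i+1}$ for $i<\ell$, and making $V_1$ and $V_\ell$ cliques.
\end{corollary}

We expose a random induced cycle one vertex at a time, as in~\cite{PG}, and
average over its rotations, as in~\cite{KNV,GK}. On the blow-up, this method
loses a factor of two at the third vertex, because half of the candidates lie in
the class of the first vertex. We discard the candidates whose neighborhoods are
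close to that of the first vertex. The difficulty is that, in a general graph,
two interchangeable vertices can have very different neighborhoods. In that case
the rest of the cycle must avoid both neighborhoods. We turn this into a saving
by exposing an additional, resampled vertex and then subtracting its entropy.
This device is the bits-back argument of coding theory~\cite{HvC}. For other
uses of entropy in related problems, see~\cite{ChaoYu,WZL}.

Our result does not cover $6\le k\le99$, and it gives no new case of the
Pippenger--Golumbic conjecture. When triangles are allowed, interchangeable
vertices may be adjacent, which causes a further loss at the second vertex that
we have not been able to remove. We have seen only excerpts
of~\cite{LongCycles,LongPaths}, so we do not compare methods; nothing from those
papers is used below.

Section~\ref{sec:prelim} sets up the random cycle and the weights.
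Section~\ref{sec:local} proves an inequality for real numbers.
Section~\ref{sec:reduction} bounds $\log c_k(G)$ by the expectation of an
expression attached to one edge of the cycle. In Section~\ref{sec:main-proof} we
combine the two.

\section{Preliminary}\label{sec:prelim}

Until the proof of Corollary~\ref{cor:semi}, fix $k\ge100$ and a triangle-free
graph $G$ on a set $V$ of $n$ vertices with $c_k(G)>0$. Put
\[
 \rho\coloneqq\frac{c_k(G)}{(n/k)^k}.
\]
Give every vertex weight $k/n$. From now on $|A|$ denotes the weight of
$A\subseteq V$, and $\int_Af\coloneqq(k/n)\sum_{w\in A}f(w)$. Thus $|V|=k$, and
the classes of a balanced blow-up have weight $1$. We write $N(x)$ for the
neighborhood of $x$. Logarithms are natural, and all decimal constants are exact.

For $x>0$ and $\sigma<1$, let
\[
 \psi(x)\coloneqq x-1-\log x,\qquad
 \psi^*(\sigma)\coloneqq-\sigma-\log(1-\sigma).
\]
Put $\psi^-(x)\coloneqq\psi(\min\{x,1\})$ and
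$\psi^+(x)\coloneqq\psi(\max\{x,1\})$. All these functions are nonnegative.
Moreover, $\psi=\psi^-+\psi^+$, the function $\psi^-$ is nonincreasing, and
$\psi^+$ is nondecreasing. The inequality $\psi((1-\sigma)x)\ge0$ can be written as
\begin{equation}\label{eq:tangent}
 \psi(x)\ge\sigma(x-1)-\psi^*(\sigma).
\end{equation}

For a random $m$-tuple $W$ of vertices and a finite random variable $L$, put
\[
 h(W\mid L)\coloneqq\mathbb H(W\mid L)-m\log(n/k),
\]
where $\mathbb H$ is Shannon entropy. The chain rule holds for $h$. Let $w$ be a
random vertex, and let $f_L:V\to[0,\infty)$ be determined by $L$, with $f_L(w)>0$
almost surely. Nonnegativity of relative entropy gives
\begin{equation}\label{eq:gibbs}
 h(w\mid L)\le\E\log\int_Vf_L-\E\log f_L(w).
\end{equation}
In particular, $h(w\mid L)\le\E\log|B|$ if $w$ lies in a set $B$ determined by $L$.

Let $X=(x_i)_{i\in\Z_k}$ be uniform among the $2k\,c_k(G)$ labeled induced
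$k$-cycles of $G$. Its law is invariant under rotations and reflections of
$\Z_k$, and
\begin{equation}\label{eq:total-entropy}
 h(X)=\log(2k\rho).
\end{equation}
The \emph{type} of a vertex $w\in V$ is the set $\{i:w\in N(x_i)\}$. Since $G$ is
triangle-free, no type contains two consecutive indices. Define the following
random sets:
\begin{align*}
 U&\coloneqq\{w:w\text{ has type }\varnothing\},&
 S_i&\coloneqq\{w:w\text{ has type }\{i\}\},\\
 T_i&\coloneqq\{w:w\text{ has type }\{i-1,i+1\}\},&
 Y_i&\coloneqq\bigl(N(x_{i-1})\cap N(x_{i+1})\bigr)\setminus T_i.
\end{align*}
We call the members of $T_i$ \emph{twins} of $x_i$. They are exactly the vertices
that can be put in position $i$ when the other $k-1$ vertices are kept. Hence
$T_i$ is determined by those other vertices, and given them, $x_i$ is uniform on
$T_i$. For $1\le g\le k$, let
\[
 A_g(i)\coloneqq N(x_i)\setminus\bigl(N(x_{i-1})\cup\dots\cup N(x_{i-g+1})\bigr).
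\]
These sets decrease with $g$. By triangle-freeness,
\begin{equation}\label{eq:A-sets}
\begin{gathered}
 A_1(i)=A_2(i)=N(x_i)=A_3(i)\sqcup T_{i-1}\sqcup Y_{i-1},\\
 A_{k-2}(i)=S_i\sqcup T_{i+1},\qquad A_{k-1}(i)=A_k(i)=S_i.
\end{gathered}
\end{equation}
We use the random variables $t_i\coloneqq|T_i|$ and $a_g\coloneqq|A_g(1)|$, and
the numbers
\[
 d\coloneqq\E|N(x_0)|,\qquad s\coloneqq\E|S_0|,\qquad u\coloneqq\E|U|.
\]

\begin{lemma}\label{lem:types}
We have
\begin{align}
 \sum_{g=3}^{k-2}\E(a_g-1)&=4-2d-2s-u,\label{eq:gap-sum}\\
 1-\frac d2&\le\frac uk+\frac s2-\frac14\E|Y_0|.\label{eq:degree}
\end{align}
\end{lemma}

\begin{proof}
A nonempty type of size $r$ cuts $\Z_k$ into $r$ gaps whose lengths sum to $k$.
A vertex $w$ lies in $A_g(i)$ exactly when its type contains $i$ and the gap
ending at $i$ has length at least $g$. Thus every $w\notin U$ lies in $A_g(i)$
for exactly $k$ pairs $(g,i)$. Rotation invariance gives
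$\sum_{g=1}^k\E a_g=k-u$, and \eqref{eq:gap-sum} follows from \eqref{eq:A-sets}.

Let $r(w)$ be the size of the type of $w$, and let $q(w)$ be the number of $i$
with $w\in Y_i$. If $r(w)\le2$, then $q(w)=0$. Otherwise $q(w)$ is the number of
gaps of length two. So $q(w)\le2$ when $r(w)=3$, as $k>6$, and $q(w)\le r(w)$ in
general. Hence $r(w)-2\ge q(w)/2$ whenever $r(w)\ge2$. Therefore
\[
 k(d-2)=\E\int_V(r-2)\ge-2u-ks+\frac k2\E|Y_0|,
\]
which is \eqref{eq:degree}.
\end{proof}

Put $\delta_0\coloneqq39/40$. For an ordered pair of vertices $(x,w)$, define
\begin{equation}\label{eq:weights}
 \delta(x,w)\coloneqq|N(x)\setminus N(w)|,\qquad
 z\coloneqq\min\{1,\delta/\delta_0\},\qquad
 F\coloneqq z^3,\qquad K\coloneqq1-0.61z.
\end{equation}
The weight $F$ will be used for the third vertex of the cycle, and $K$ for the
resampled twin.

\begin{lemma}\label{lem:weights}
Let $\beta\coloneqq1-3/(k-3)$. For every ordered pair of vertices,
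\begin{align}
 -\log F&\le63\,\psi^-(\delta)\qquad\text{if }\delta>0,\label{eq:F-cost}\\
 -\log K&\le\beta\delta,\label{eq:K-cost}\\
 F+0.64K-0.64&\le0.61Fz,\label{eq:twin-bound}\\
 F+0.64K-1.25&\le-(1-F)(0.35+0.305z).\label{eq:nontwin-bound}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:F-cost} we may assume $\delta<\delta_0$. From
$20\log(21\delta/20)\le21\delta-20$ we get
\[
 21\psi(\delta)\ge-\log\delta-1+20\log(21/20)\ge\log(\delta_0/\delta),
\]
because $1-20\log(21/20)<0.025<\log(40/39)$. Multiply by three.

By convexity in $z$, we have $-\log K\le z\log(1/0.39)\le0.942z\le0.967\delta$.
Since $\beta\ge94/97>0.969$, this proves \eqref{eq:K-cost}.

The function $z^2(1-0.61z)$ increases on $[0,1]$ to the value $0.39$. Hence
$z^3-0.3904z\le0.61z^4$, which is \eqref{eq:twin-bound}.

The left side of \eqref{eq:nontwin-bound} equals $-(1-F)+0.3904(1-z)-0.0004$. So
it suffices to show $0.3904(1-z)\le(1-z^3)(0.65-0.305z)$. This holds because
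$1-z^3\ge(1-z)(1+z)$ and $(1+z)(0.65-0.305z)\ge0.65$ on $[0,1]$.
\end{proof}

In integrals over $T_0$ or $Y_0$, the functions $\delta,z,F,K$ are always
evaluated at $(x_0,w)$, where $w$ is the variable of integration. Put
\begin{equation}\label{eq:local-variables}
\begin{gathered}
 \Gamma\coloneqq\int_{T_0}F,\qquad y\coloneqq\int_{Y_0}F,\qquad
 y'\coloneqq\int_{Y_0}(1-F),\\
 Z\coloneqq a_3+y+\Gamma,\qquad p\coloneqq\int_{T_0\cup Y_0}K.
\end{gathered}
\end{equation}
Since $K\le1-0.61F$, we have
\begin{equation}\label{eq:p-bound}
 p\le t_0-0.61\Gamma+0.39y+y'.
\end{equation}

Finally, we measure how much of $N(x_i)$ lies outside the two neighboring twin
classes. For $w\in N(x_i)$, set
\[
 \theta_i(w)\coloneqq
 \begin{cases}
  0,&w\in T_{i-1}\cup T_{i+1},\\
  0.6,&w\in S_i,\\
  F(x_{i-1},w),&w\in Y_{i-1},\\
  1,&\text{otherwise},
 \end{cases}
 \qquad
 \nu_i\coloneqq\int_{N(x_i)}\theta_i,\qquad
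 v_i\coloneqq\min\{1,\nu_i/\delta_0\}.
\]
By \eqref{eq:A-sets},
\begin{equation}\label{eq:nu}
 \delta_0v_1\le\nu_1=(a_3-a_{k-2})+0.6|S_1|+y=a_3+y-0.4a_{k-2}-0.6t_2.
\end{equation}

\section{Proof of the local inequality}\label{sec:local}

The entropy argument will leave one positive term, $0.61v_0\Gamma$. It will also
leave several negative terms of the form $-\psi(\cdot)$, which record the loss in
$\log x\le x-1$. In this section we compare them. For $0\le v\le1$, define
\begin{align*}
 P(v)&\coloneqq\psi^*(0.4v)+0.64\,\psi^*(-35v/64)+0.006v^2,\\
 Q(v)&\coloneqq0.39v^2-\psi^*(0.4v)-\psi^*(-0.16v)-0.36\,\psi^*(-2v/3).
\end{align*}

\begin{lemma}\label{lem:PQ}
For $0\le v\le1$, we have $Q(v)-P(v)\ge0.008v^2$.
\end{lemma}

\begin{proof}
For $0\le x<1$, the series $\psi^*(\sigma)=\sum_{j\ge2}\sigma^j/j$ gives
\[
 \psi^*(x)\le\frac{x^2}2+\frac{x^3}3+\frac{x^4}{4(1-x)},\qquad
 \psi^*(-x)\le\frac{x^2}2-\frac{x^3}3+\frac{x^4}4\le\frac{x^2}2.
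\]
Consequently,
\begin{align*}
 2\psi^*(0.4v)&\le0.16v^2+0.0427v^3+0.0214v^4,\\
 0.64\,\psi^*(-35v/64)&\le0.0958v^2-0.0348v^3+0.0144v^4,\\
 0.36\,\psi^*(-2v/3)&\le0.08v^2-0.0355v^3+0.0178v^4,\\
 \psi^*(-0.16v)&\le0.0128v^2.
\end{align*}
The right sides sum to $v^2(0.3486-0.0276v+0.0536v^2)$. The bracket is convex and
is below $0.376$ at $v=0$ and $v=1$. Since $0.39-0.006-0.376=0.008$, the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:local}
Let $a,\tau,t,t',p>0$, let $\Gamma,y,y'\ge0$, and let $v,v'\in[0,1]$ be real
numbers such that
\[
 p\le t-0.61\Gamma+0.39y+y',\qquad a+y-0.4\tau-0.6t'\ge\delta_0v'.
\]
Then
\begin{multline}\label{eq:local}
 \psi(a+y+\Gamma)+0.64\psi(p)+0.36\psi(t')+\psi^-(\tau)
 +25\psi^-(a)+25\psi^+(t)+0.35y'\\
 \ge0.61v\Gamma-P(v)+Q(v').
\end{multline}
\end{lemma}

\begin{proof}
Write $x_+=\max\{x,0\}$, and choose the slopes
\[
 \zeta\coloneqq\min\{0.35v,\ (0.61v-0.4v')_+\},\qquad
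 \sigma\coloneqq\max\{0.4v,\ 0.4v'+0.39\zeta\}.
\]
We first check that
\begin{equation}\label{eq:slopes}
 0.39\zeta\le\sigma-0.4v'\le0.4v,\qquad
 \sigma+0.61\zeta\ge0.61v,\qquad
 \psi^*(\sigma)\le\psi^*(0.4v)+\psi^*(0.4v').
\end{equation}
The first assertion is immediate from the definitions. If $\zeta=0.35v$, then
$\sigma+0.61\zeta\ge0.6135v$. Otherwise
$\sigma+0.61\zeta\ge0.4v'+\zeta\ge0.61v$. This proves the second.

The third is clear if $\sigma=0.4v$ or $\zeta=0$. In the remaining case,
\[
 \sigma\le0.4v'+0.39(0.61v-0.4v')\le\frac{v+v'}4.
\]
As $\psi^*$ is convex and increasing on $[0,1)$, this gives
$\psi^*(\sigma)\le\frac12\psi^*(v/2)+\frac12\psi^*(v'/2)$. Now
$\frac12\psi^*(x/2)\le\psi^*(0.4x)$ on $[0,1]$. Indeed, both sides vanish at $0$,
and their derivatives satisfy $0.125x/(1-0.5x)\le0.16x/(1-0.4x)$. Thus
\eqref{eq:slopes} holds.

We now apply \eqref{eq:tangent} to the six $\psi$-terms of \eqref{eq:local}. With
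slope $\sigma$, the first and third parts of \eqref{eq:slopes} give
\begin{align}
 \psi(a+y+\Gamma)
 &\ge\sigma\Gamma+0.4v'(a+y-1)+(\sigma-0.4v')(a+y-1)-\psi^*(\sigma)\notag\\
 &\ge\sigma\Gamma+0.4v'(a+y-1)+0.39\zeta y-0.4v(1-a)_+
   -\psi^*(0.4v)-\psi^*(0.4v').\label{eq:L1}
\end{align}
With slope $-\zeta/0.64$, the hypothesis on $p$ and the bound $\zeta\le0.35v$ give
\begin{align}
 0.64\psi(p)&\ge\zeta(1-p)-0.64\,\psi^*(-35v/64)\notag\\
 &\ge0.61\zeta\Gamma-0.39\zeta y-0.35y'-0.35v(t-1)_+-0.64\,\psi^*(-35v/64).
 \label{eq:L2}
\end{align}
With slopes $-2v'/3$, $-0.16v'$, $-0.016v$ and $0.014v$, respectively, we get
\begin{align}
 0.36\psi(t')&\ge0.24v'(1-t')-0.36\,\psi^*(-2v'/3),\label{eq:L3}\\
 \psi^-(\tau)&\ge0.16v'(1-\tau)-\psi^*(-0.16v'),\label{eq:L4}\\
 25\psi^-(a)&\ge0.4v(1-a)_+-0.0032v^2,\label{eq:L5}\\
 25\psi^+(t)&\ge0.35v(t-1)_+-0.0025v^2.\label{eq:L6}
\end{align}
The last two use $\psi^*(-x)\le x^2/2$ and $\psi^*(x)\le x^2/(2-2x)$.

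Add \eqref{eq:L1}--\eqref{eq:L6}. The terms containing $\zeta y$, $(1-a)_+$ and
$(t-1)_+$ cancel. The coefficient of $\Gamma$ is at least $0.61v$ by
\eqref{eq:slopes}. The terms linear in $v'$ sum to
\[
 0.4v'(a+y-0.4\tau-0.6t')\ge0.4\delta_0v'^2=0.39v'^2.
\]
This proves \eqref{eq:local}.
\end{proof}

\section{Proof of the entropy reduction}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
Put
$\Sigma\coloneqq\psi(Z)+0.64\psi(p)+0.36\psi(t_2)+\psi^-(a_{k-2})$. Then
\begin{equation}\label{eq:reduction}
 \log\rho\le-0.04s-0.05u
 +\E\bigl[0.61v_0\Gamma-0.35y'-\Sigma-32\psi^-(a_3)-29\psi^+(t_0)\bigr].
\end{equation}
\end{theorem}

Throughout this section, $x'$ is chosen uniformly from $T_0$ given $X$, and $X'$
is obtained from $X$ by replacing $x_0$ with $x'$. Given $(x_i)_{i\ne0}$, the
vertices $x_0$ and $x'$ are independent and uniform on $T_0$. Hence $(X,X')$ and
$(X',X)$ have the same law.

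\subsection{The first three vertices}

Let $R$ be the normalized entropy of the remaining $k-3$ vertices given three
consecutive ones:
\[
 R\coloneqq h(x_2,\dots,x_{k-2}\mid x_{-1},x_0,x_1).
\]

\begin{lemma}\label{lem:start}
We have
\[
 \log\rho\le\frac d2-1+\E\log Z+63\,\E\psi^-(a_3)+R.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:total-entropy}, the chain rule and rotation invariance,
\[
 \log(2k\rho)=h(x_0)+h(x_1\mid x_0)+h(x_2\mid x_0,x_1)+R.
\]
Here $h(x_0)\le\log k$, and $h(x_1\mid x_0)\le\E\log|N(x_0)|\le\log2+d/2-1$.

For the third vertex, apply \eqref{eq:gibbs} to the function equal to
$F(x_0,\cdot)$ on $N(x_1)$ and to $0$ elsewhere. Since
$N(x_1)=A_3(1)\sqcup T_0\sqcup Y_0$ and $F\le1$, its integral is at most $Z$. The
set $N(x_0)\setminus N(x_2)$ contains $x_{-1}$, and the reflection $i\mapsto1-i$
turns it into $A_3(1)$. Thus $\delta(x_0,x_2)$ is positive and has the law of
$a_3$. Now \eqref{eq:F-cost} gives
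$h(x_2\mid x_0,x_1)\le\E\log Z+63\,\E\psi^-(a_3)$.
\end{proof}

\subsection{Exposing a twin}

We bound $R$ in two ways. The second bound replaces $t_0$ by $p$, in which a twin
counts for less when its neighborhood is far from that of $x_0$.

\begin{lemma}\label{lem:rest}
We have
\begin{align}
 R&\le\E\log t_0+\sum_{g=3}^{k-2}\E\bigl[a_g-1-\psi(a_g)\bigr],\label{eq:plain}\\
 R&\le\E\log p+\sum_{g=3}^{k-2}\E\bigl[a_g-1-\psi^-(a_g)\bigr]+u.
 \label{eq:resampled}
\end{align}
\end{lemma}

\begin{proof}
Fix $j\in\{1,\dots,k-3\}$. Starting from $x_{-1},x_0,x_1$, expose the other
vertices in the order
\[
 x_{-2},x_{-3},\dots,x_{-j},\quad x_2,x_3,\dots,x_{k-j-1},
\]
where the first list is empty if $j=1$. Before each step, the exposed vertices
form a path on $g$ vertices, where $g$ runs from $3$ to $k-1$. For $g\le k-2$, let
$B_g^j$ be the set of vertices that are adjacent to the end being extended and to
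no other vertex of this path. The next vertex lies in $B_g^j$, and $|B_g^j|$ has
the law of $a_g$ by symmetry. The last vertex lies in $T_{k-j-1}$. So
\eqref{eq:gibbs} gives $R\le\sum_{g=3}^{k-2}\E\log a_g+\E\log t_0$, which is
\eqref{eq:plain}.

For \eqref{eq:resampled}, expand $h(x',x_2,\dots,x_{k-2}\mid x_{-1},x_0,x_1)$ in
two ways. Since $h(x'\mid X)=\E\log t_0$, we obtain
\begin{equation}\label{eq:two-ways}
 R+\E\log t_0=h(x'\mid x_{-1},x_0,x_1)+h(x_2,\dots,x_{k-2}\mid x_{-1},x_0,x_1,x').
\end{equation}
The set $T_0\cup Y_0=N(x_{-1})\cap N(x_1)$ is determined by $x_{-1}$ and $x_1$.
Applying \eqref{eq:gibbs} to $K(x_0,\cdot)$ on this set, and then using
\eqref{eq:K-cost} and the symmetry between $X$ and $X'$, gives
\begin{equation}\label{eq:twin-cost}
 h(x'\mid x_{-1},x_0,x_1)\le\E\log p+\beta\,\E\delta(x_0,x')
 =\E\log p+\beta\,\E\delta(x',x_0).
\end{equation}
None of $x_2,\dots,x_{k-2}$ is adjacent to $x'$. Hence the last term of
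\eqref{eq:two-ways} is at most
$\sum_{g=3}^{k-2}\E\log|B_g^j\setminus N(x')|+\E\log t_0$. As $\psi\ge\psi^-$ and
$\psi^-$ is nonincreasing,
\[
 \log|B_g^j\setminus N(x')|\le|B_g^j|-1-\psi^-(|B_g^j|)-|B_g^j\cap N(x')|.
\]
Together with \eqref{eq:two-ways} and \eqref{eq:twin-cost}, this yields
\begin{equation}\label{eq:fixed-j}
 R\le\E\log p+\sum_{g=3}^{k-2}\E\bigl[a_g-1-\psi^-(a_g)\bigr]
 +\beta\,\E\delta(x',x_0)-\E\sum_{g=3}^{k-2}|B_g^j\cap N(x')|.
\end{equation}

We claim that every $w\in N(x')\setminus(N(x_0)\cup U)$ lies in $\bigcup_gB_g^j$
for all but at most three values of $j$. Since $x'$ is adjacent to $x_{\pm1}$ and
$G$ is triangle-free, $w$ has no neighbor among $x_{-1},x_0,x_1$. Let $i$ and $m$
be the least integers in $[2,k-2]$ such that $w$ is adjacent to $x_{-i}$ and to
$x_m$, respectively. They exist because $w\notin U$, and $m\le k-i$. If $j>i$,
then $w$ lies in the set used when $x_{-i}$ is extended. If $j\le i-3$, then $w$
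has no neighbor among $x_{-j},\dots,x_{m-1}$, and $m+1\le k-j-2$. So $x_m$ is
extended before the last step, and $w$ lies in the set used then. Only
$j\in\{i-2,i-1,i\}$ remain, which proves the claim.

By the claim, the average over $j$ of $\sum_g|B_g^j\cap N(x')|$ is at least
$\beta(\delta(x',x_0)-|U|)$. Averaging \eqref{eq:fixed-j} over $j$ and using
$\beta\le1$ proves \eqref{eq:resampled}.
\end{proof}

\subsection{The switching estimate}

Suppose that a twin misses many neighbors of $x_0$. Then either $\nu_0$ is large,
or switching to the twin creates vertices with at most one neighbor on the cycle,
or the missed vertices lie in $Y_{-1}$. The next lemma makes this quantitative.

\begin{lemma}\label{lem:switch}
We have
\[
 0.61\,\E\int_{T_0}Fz\le1.46s+0.292u
 +\E\Bigl[0.61v_0\Gamma+5\psi^+(t_0)+0.305\int_{Y_0}(1-F)z\Bigr].
\]
\end{lemma}

\begin{proof}
For $x\in T_0$, put
\begin{align*}
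 m_1(x)&\coloneqq|(T_{-1}\cup T_1)\setminus N(x)|+0.4\,|S_0\setminus N(x)|,\\
 m_2(x)&\coloneqq\int_{Y_{-1}\setminus N(x)}\bigl(1-F(x_{-1},w)\bigr)\dd w.
\end{align*}
Their sum is the integral of $1-\theta_0$ over $N(x_0)\setminus N(x)$. Hence
$\delta(x_0,x)\le\nu_0+m_1(x)+m_2(x)$, and so
$z(x_0,x)\le v_0+\min\{1,m_1(x)/\delta_0\}+m_2(x)/\delta_0$. Since $0\le F\le1$,
\begin{equation}\label{eq:three-terms}
 \int_{T_0}Fz\le v_0\Gamma+\int_{T_0}\min\{1,m_1/\delta_0\}
 +\frac1{\delta_0}\int_{T_0}m_2.
\end{equation}

With respect to $X'$, the vertices of $T_{-1}\setminus N(x')$,
$T_1\setminus N(x')$ and $S_0\setminus N(x')$ have types $\{-2\}$, $\{2\}$ and
$\varnothing$, respectively. Since $X'$ has the law of $X$, it follows that
$\E m_1(x')\le2s+0.4u$. Next, $t_0\le7/6+(t_0-7/6)_+$. Also
$(t_0-7/6)_+\le7\psi^+(t_0)$, because $\psi'\ge1/7$ on $[7/6,\infty)$. Therefore
\begin{equation}\label{eq:m1}
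 \E\int_{T_0}\min\{1,m_1/\delta_0\}
 =\E\bigl[t_0\min\{1,m_1(x')/\delta_0\}\bigr]
 \le\frac7{6\delta_0}(2s+0.4u)+7\,\E\psi^+(t_0).
\end{equation}

For $m_2$, exchange the order of summation, rotate the indices by one, and then
use the reflection $i\mapsto-i$. This gives
\begin{align}
 \E\int_{T_0}m_2
 &=\E\int_{Y_0}(1-F)\,|T_1\setminus N(w)|\dd w
 =\frac12\E\int_{Y_0}(1-F)\,|(T_{-1}\cup T_1)\setminus N(w)|\dd w\notag\\
 &\le\frac12\E\int_{Y_0}(1-F)\delta
 =\frac{\delta_0}2\E\int_{Y_0}(1-F)z.\label{eq:m2}
\end{align}
Here we used $T_{-1}\cup T_1\subseteq N(x_0)$, and that $\delta=\delta_0z$
wherever $F<1$. Insert \eqref{eq:m1} and \eqref{eq:m2} into
\eqref{eq:three-terms} and multiply by $0.61$. The lemma follows because
$0.61\cdot7/(6\delta_0)<0.73$ and $0.61\cdot7<5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}
For $3\le g\le k-2$ we have $t_2\le a_g\le a_3$ by \eqref{eq:A-sets}. As
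$k\ge100$, it follows that
\[
 \sum_{g=3}^{k-2}\psi^-(a_g)\ge95\psi^-(a_3)+\psi^-(a_{k-2}),\qquad
 0.36\sum_{g=3}^{k-2}\psi^+(a_g)\ge34\psi^+(t_2).
\]
Add $0.36$ times \eqref{eq:plain} to $0.64$ times \eqref{eq:resampled}, and use
\eqref{eq:gap-sum}. Since $t_0$ and $t_2$ have the same law, we get
\[
 R\le4-2d-2s-0.36u
 +\E\bigl[0.64\log p+0.36\log t_2-95\psi^-(a_3)-\psi^-(a_{k-2})-34\psi^+(t_0)\bigr].
\]
Substitute this into Lemma~\ref{lem:start}, and write $\log x=x-1-\psi(x)$ for
$x=Z,p,t_2$. We obtain
\begin{equation}\label{eq:before-linear}
 \log\rho\le\Lambda-\E\bigl[\Sigma+32\psi^-(a_3)+34\psi^+(t_0)\bigr],
\end{equation}
where
\[
 \Lambda\coloneqq1-\frac{3d}2-2s-0.36u+\E[Z+0.64p+0.36t_0].
\]
By \eqref{eq:A-sets}, $\E a_3=d-\E t_0-\E|Y_0|$. Thus \eqref{eq:local-variables}
and \eqref{eq:degree} give
\begin{align*}
 \Lambda&=1-\frac d2-2s-0.36u
  +\E\int_{T_0}(F+0.64K-0.64)+\E\int_{Y_0}(F+0.64K-1)\\
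 &\le-1.5s-0.35u+\E\int_{T_0}(F+0.64K-0.64)+\E\int_{Y_0}(F+0.64K-1.25).
\end{align*}
Now apply \eqref{eq:twin-bound} and \eqref{eq:nontwin-bound}, and then
Lemma~\ref{lem:switch}:
\begin{align*}
 \Lambda&\le-1.5s-0.35u+0.61\,\E\int_{T_0}Fz-0.35\,\E y'
  -0.305\,\E\int_{Y_0}(1-F)z\\
 &\le-0.04s-0.058u+\E\bigl[0.61v_0\Gamma-0.35y'+5\psi^+(t_0)\bigr].
\end{align*}
Together with \eqref{eq:before-linear}, this proves \eqref{eq:reduction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\begin{proof}
We may assume $c_k(G)>0$. By \eqref{eq:p-bound} and \eqref{eq:nu},
Lemma~\ref{lem:local} applies to every outcome of $X$, with $p,\Gamma,y,y'$ as in
\eqref{eq:local-variables} and
\[
 (a,\tau,t,t',v,v')=(a_3,a_{k-2},t_0,t_2,v_0,v_1).
\]
Substituting \eqref{eq:local} into \eqref{eq:reduction} gives
\[
 \log\rho\le-0.04s-0.05u+\E\bigl[P(v_0)-Q(v_1)-7\psi^-(a_3)-4\psi^+(t_0)\bigr].
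\]
The variables $v_0$ and $v_1$ have the same law. Hence Lemma~\ref{lem:PQ} yields
\begin{equation}\label{eq:final}
 \log\rho\le-0.04s-0.05u-\E\bigl[0.008v_1^2+7\psi^-(a_3)+4\psi^+(t_0)\bigr]\le0.
\end{equation}
Thus $c_k(G)\le(n/k)^k$.

Suppose that equality holds. Then all terms in \eqref{eq:final} vanish. By
rotation invariance, every labeled induced $k$-cycle has $S_1=\varnothing$,
$\nu_1=0$, $a_3\ge1$ and $t_2\le1$. Now \eqref{eq:nu} gives $a_3=a_{k-2}=t_2$, so
$t_2=1$. Therefore, for every such cycle, the disjoint sets $T_0,\dots,T_{k-1}$
all have weight $1$ and partition $V$. In particular, $k$ divides $n$, and every
vertex has exactly two neighbors on every induced $k$-cycle.

Fix one cycle $X$, and let $x\in T_i$. Every vertex $w$ has two neighbors on $X$,
and also two on the cycle obtained by replacing $x_i$ with $x$. So $w$ is adjacent
to $x$ if and only if it is adjacent to $x_i$. Hence
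$N(x)=N(x_i)=T_{i-1}\cup T_{i+1}$, and $G$ is the balanced blow-up of $C_k$.
Conversely, each of the $(n/k)^k$ transversals of that blow-up induces a
$k$-cycle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
Put $k=2\ell$, and let $G$ be any graph on $n$ vertices. Let $\widetilde G$ have
vertex set $V(G)\times\Z_2$, with $(x,0)$ adjacent to $(w,1)$ when $xw\in E(G)$,
and with no other edges. This graph is bipartite, and hence triangle-free.

If $\phi$ is counted by $N(Q_\ell,G)$, then $i\mapsto(\phi(i),i\bmod2)$ is a
labeled induced $k$-cycle of $\widetilde G$ whose vertex with label $0$ lies in
$V(G)\times\{0\}$. Each induced $k$-cycle has exactly $k$ such labelings.
Theorem~\ref{thm:main} therefore gives
\[
 N(Q_\ell,G)\le k\,c_k(\widetilde G)\le k\left(\frac{2n}k\right)^k
 =2\ell^{1-2\ell}n^{2\ell}.
\]

For the lower bound, take the graph described in the statement. Define
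$\pi:\Z_{2\ell}\to\{1,\dots,\ell\}$ by $\pi(i)=\pi(1-i)=i$ for $1\le i\le\ell$.
Distinct vertices of $V_{\pi(i)}$ and $V_{\pi(j)}$ are adjacent exactly when
$j\in\{i-1,i+1,-i,2-i\}$. The last two values have the same parity as $i$. Thus,
for every $c\in\Z_{2\ell}$, each injection with $\phi(i)\in V_{\pi(i+c)}$ for all
$i$ is a copy of $Q_\ell$. The $2\ell$ maps $i\mapsto\pi(i+c)$ are distinct, so
there are at least $(2\ell+o(1))(n/\ell)^{2\ell}$ copies.
\end{proof}

\section{Declaration on the use of AI}

The arguments and the text of this paper were produced by an AI system. They have
not been independently refereed.

\end{document}
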